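\documentclass[oneside,english]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}_0}
\newcommand{\half}{\tfrac12}

\title{Measurable chromatic numbers of product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hedetniemi's conjecture; measurable chromatic number; Borel graph; circular coloring; height cocycle}
\subjclass[2020]{03E15, 05C15, 37A20}

\begin{document}

\begin{abstract}
El-Zahar and Sauer proved Hedetniemi's formula $\chi(G\times H)=\min\{\chi(G),\chi(H)\}$ for finite graphs whenever the minimum is at most four. The same statement for Borel chromatic numbers was recently shown to be false. We prove that it is true for measurable chromatic numbers, for all Borel graphs and all Borel probability measures. The bound four is optimal. More generally, for $2\le r<4$, a product has a measurable circular $r$-coloring only if one of its factors does.

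We also characterize the Borel graphs that map homomorphically, in a Borel way, to every Borel graph of Borel chromatic number at least three. This solves a problem of Carroy, Miller, Schrittesser and Vidny\'anszky.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior of chromatic numbers under products, when colorings are required to be measurable. For finite graphs the topic goes back to a conjecture of Hedetniemi \cite{Hed}. The systematic study of definable colorings began with \cite{KST} and is surveyed in \cite{KM}.

A \emph{Borel graph} is a pair $G=(X,E)$, where $X$ is a standard Borel space and $E\subset X\times X$ is a symmetric irreflexive Borel set. Its \emph{Borel chromatic number} $\chi_B(G)$ is the least number of colors in a proper Borel coloring. For a Borel probability measure $\mu$ on $X$, the \emph{measurable chromatic number} $\chi_\mu(G)$ is the minimum of $\chi_B(G|_A)$ over all conull Borel sets $A\subset X$. We assume no invariance of $\mu$ and no bound on the degrees.

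The \emph{product} $G\times H$ has as its vertices the pairs $(x,y)$, and $(x,y)$ is adjacent to $(x',y')$ when $xx'$ is an edge of $G$ and $yy'$ is an edge of $H$. A coloring of either factor lifts to the product, so
\begin{equation}\label{eq:easy}
\chi_{\mu\times\nu}(G\times H)\le\min\{\chi_\mu(G),\chi_\nu(H)\}.
\end{equation}
Hedetniemi conjectured that for finite graphs there is always equality. El-Zahar and Sauer \cite{ES} proved this when the right-hand side is at most four. Shitov \cite{Sh} disproved the conjecture, and Tardif \cite{T23} showed that it fails already at five.

For Borel chromatic numbers, equality holds when the minimum is at most three \cite{KM}. Carroy, Miller, Schrittesser and Vidny\'anszky asked whether it holds when the minimum is four \cite[Problem 6.2]{CMSV}, and He \cite{He} has recently constructed counterexamples. This leaves the measure-theoretic form of their problem, which to our knowledge has not been treated before. We show that it has a positive answer.

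The paper is arranged as follows.

Section \ref{sec:products} recalls circular colorings and states the main result, Theorem \ref{thm:main}. It implies that \eqref{eq:easy} is an equality whenever the right-hand side is at most four.

Sections \ref{sec:involution} and \ref{sec:height} contain the core of the proof, for locally countable graphs with an involution. A coloring of a product determines a real-valued height cocycle. We show that either one factor is so close to being measurably bipartite that it can be colored directly, or the part of the cocycle that is odd under the involution is a coboundary. In the second case, averaging over the involution gives a coloring of one of the factors. Section \ref{sec:reduction} reduces arbitrary Borel graphs to this setting.

Section \ref{sec:L0} concerns the minimal Borel graph $\LL$ of Borel chromatic number three. We characterize the Borel graphs that admit a Borel homomorphism to it (Theorem \ref{thm:L0}), which solves \cite[Problem 6.1]{CMSV}. The proof is a Borel variant of the direct coloring used in Section \ref{sec:involution}.

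\section{Circular colorings of products}\label{sec:products}

Let $\TT=\RR/\ZZ$, and let $\|s\|$ be the distance from $s\in\TT$ to $0$. For real $r\ge2$, a \emph{circular $r$-coloring} of a graph is a map $\theta$ from its vertices to $\TT$ such that $\|\theta(x)-\theta(x')\|\ge 1/r$ for every edge $xx'$. Equivalently,
\begin{equation}\label{eq:circular}
\|\theta(x)-\theta(x')-\half\|\le a,\qquad\text{where } a=\half-\tfrac1r .
\end{equation}
A \emph{$\mu$-measurable circular $r$-coloring} of a Borel graph is a Borel circular $r$-coloring of its restriction to a conull Borel set.

Suppose $r=k/l$ is rational. The maps $s\mapsto\lfloor ks\rfloor$ and $i\mapsto i/k$ convert circular $r$-colorings into homomorphisms to the circular clique $K_{k/l}$ and back. These conversions preserve measurability. In particular $r=2$ and $r=3$ correspond to proper colorings with two and three colors, and $r=2+1/l$ corresponds to homomorphisms to the cycle of length $2l+1$.

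For finite graphs and $2\le r<4$, a product has a circular $r$-coloring only if one of its factors does. The case $r=3$ is the theorem of El-Zahar and Sauer. Odd cycles were treated by H\"aggkvist, Hell, Miller and Neumann Lara \cite{HHMN}, and the general case by Tardif \cite{T05}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ and $H$ be Borel graphs, let $\mu$ and $\nu$ be Borel probability measures on their vertex sets, and let $2\le r<4$. Then $G\times H$ has a $(\mu\times\nu)$-measurable circular $r$-coloring if and only if $G$ has a $\mu$-measurable one or $H$ has a $\nu$-measurable one.
\end{thm}

\begin{cor}\label{cor:chromatic}
If $\min\{\chi_\mu(G),\chi_\nu(H)\}\le4$, then
$$\chi_{\mu\times\nu}(G\times H)=\min\{\chi_\mu(G),\chi_\nu(H)\}.$$
\end{cor}

Both statements are proved in Section \ref{sec:reduction}. Applied to the finite graphs of \cite{T23} with their uniform measures, the theorem would be false for $r=4$, and the corollary would be false with $5$ in place of $4$.

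The theorem also restricts every counterexample to the Borel statement.

\begin{cor}
If $\chi_B(G\times H)\le3$, then one of the two factors has measurable chromatic number at most three with respect to every Borel probability measure.
\end{cor}

\begin{proof}
Otherwise choose $\mu$ and $\nu$ with $\chi_\mu(G)>3$ and $\chi_\nu(H)>3$, and apply Theorem \ref{thm:main} with $r=3$.
\end{proof}

\begin{remark}
The finite theorem can be proved by computing winding numbers along an odd cycle in each factor; see Wrochna \cite{W17}. A measured graph need not contain any odd cycle, and acyclic graphs can have arbitrarily large measurable chromatic number \cite{KM}. The main task below is to find a substitute for the odd cycles.
\end{remark}

\section{Graphs with an involution}\label{sec:involution}

Until the end of Section \ref{sec:reduction} we fix $r\in[2,4)$ and the corresponding number $a\in[0,\frac14)$ from \eqref{eq:circular}.

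It is known from the finite theory that circular colorings can be viewed as maps to the circle that carry an involution to the antipodal map; see \cite{Ma,W19}. We use the following measured version of this point of view.

\begin{defn}
An \emph{involutive graph} consists of a standard probability space $(P,\mu)$, a symmetric Borel relation $\sim$ on $P$ with countable sections, and a Borel involution $\tau$ of $P$ that preserves $\sim$ and $\mu$. We require that the set of neighbors of a null set is null.
\end{defn}

A \emph{component} is a connected component of the relation $\sim$. A Borel set is \emph{saturated} if it is a union of components and is invariant under $\tau$. By the Lusin--Novikov theorem \cite[18.10]{Ke}, quantification over a component preserves Borel sets. Every null set is contained in a saturated null set. We will therefore discard saturated null sets without further comment.

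A function $f$ with values in $\RR$ or $\TT$ is \emph{odd} if $f\circ\tau=-f$. For real-valued $f$ and $p\sim p'$ we write
$$df(p,p')=f(p')-f(p),$$
and we call $f$ \emph{$C$-Lipschitz} if $|df|\le C$.

\begin{defn}
A \emph{phase} on a saturated set $S$ is a Borel map $\Psi:S\to\TT$ such that
$$\|\Psi(p')-\Psi(p)\|\le a\ \text{ whenever } p\sim p',\qquad \Psi(\tau p)=\Psi(p)+\half .$$
We call $P$ \emph{phaseless} if every saturated set that carries a phase is null.
\end{defn}

\begin{lem}\label{lem:exhaustion}
Either a conull saturated subset of $P$ carries a phase, or some saturated set of positive measure, with the normalized measure, is phaseless.
\end{lem}

\begin{proof}
A countable union of saturated sets with phases carries a phase, since the sets can be made disjoint. So among the saturated sets that carry a phase there is one of maximal measure. If it is not conull, its complement is phaseless.
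\end{proof}

\begin{lem}\label{lem:symmetry}
Let $P$ be phaseless, and let $g$ be a Borel map from $P$ to a standard Borel space that is constant on components. Then $g\circ\tau=g$ almost everywhere.
\end{lem}

\begin{proof}
For a Borel set $U$ in the target, let $B=\{p: g(p)\in U,\ g(\tau p)\notin U\}$. This is a union of components and is disjoint from $\tau B$. The function equal to $0$ on $B$ and to $\half$ on $\tau B$ is a phase, so $B$ is null. Now let $U$ range over a countable separating algebra.
\end{proof}

The next lemma produces a phase when there is enough room to interpolate between approximate two-colorings. Interpolation between partial colorings also underlies the bound of Conley and Miller \cite{CM} for hyperfinite graphs. Here the pieces need not be finite.

\begin{lem}\label{lem:room}
Suppose $a>0$. Let $S$ be saturated, and let $f_n:S\to\RR$ be odd $1$-Lipschitz Borel functions such that $|f_n|\to\infty$ in measure on $S$. Then a saturated set of full measure in $S$ carries a phase.
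\end{lem}

\begin{proof}
Pass to a subsequence with $\mu(\{p\in S:|f_n(p)|<n^2\})\le2^{-n}$. The set $S'$ on which $|f_n|/n\to\infty$ is saturated and has full measure in $S$. For $p\in S'$ put
$$t(p)=\max\Big\{1,\ \sup_{n\ge1}\big(n+1-2a\max\{0,|f_n(p)|-1\}\big)\Big\}.$$
The function $t$ is finite and $2a$-Lipschitz, and $t\circ\tau=t$. If $n\ge\lfloor t(p)\rfloor$ then $n+1>t(p)$, and therefore
\begin{equation}\label{eq:deep}
|f_n(p)|>1 .
\end{equation}

Define a path $\gamma_p:[\lfloor t(p)\rfloor,\infty)\to\TT$ as follows. At an integer $n$, let $\gamma_p(n)=0$ if $f_n(p)>0$ and $\gamma_p(n)=\half$ if $f_n(p)<0$. On $[n,n+1]$ the path is constant if its two endpoint values agree. Otherwise it moves in the positive direction with speed $\half$. Then $\gamma_{\tau p}=\gamma_p+\half$, so the Borel function $\Psi(p)=\gamma_p(t(p))$ satisfies $\Psi\circ\tau=\Psi+\half$.

Suppose $p\sim p'$ and $t(p)\le t(p')$. By \eqref{eq:deep}, the numbers $f_n(p)$ and $f_n(p')$ have the same sign for all $n\ge\lfloor t(p)\rfloor$. Hence $\gamma_{p'}$ is a restriction of $\gamma_p$, and
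$$\|\Psi(p')-\Psi(p)\|\le\half|t(p')-t(p)|\le a. \qedhere$$
\end{proof}

The following closure property is our substitute for odd cycles. Its proof is related to the criterion of Moore and Schmidt \cite{MS} that a tight real cocycle is a coboundary.

\begin{prop}\label{prop:closed}
Suppose $a>0$ and $P$ is phaseless. Let $f_n:P\to\RR$ be odd $1$-Lipschitz Borel functions, and suppose that $df_n(p,p')$ converges to a limit $\xi(p,p')$ for all $p\sim p'$. Then there is an odd Borel function $\beta$ with $d\beta=\xi$ on a conull saturated set.
\end{prop}

\begin{proof}
Let $(\varphi_i)_{i\ge1}$ be dense in the unit ball of $C([-\infty,\infty])$. The vectors $(2^{-i}\varphi_i\circ f_n)_{i\ge1}$ form a bounded sequence in the Hilbert space $L^2(\mu;\ell^2)$. By the Banach--Saks theorem, after passing to a subsequence, their Ces\`aro means converge in norm. They then converge almost everywhere along some sequence $N_j\to\infty$. Thus, for almost every $p$, the measures
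$$\frac1{N_j}\sum_{n\le N_j}\delta_{f_n(p)}$$
converge weakly to a probability measure $\lambda_p$ on $[-\infty,\infty]$. The map $p\mapsto\lambda_p$ is Borel.

If $p\sim p'$, then $f_n(p')=f_n(p)+\xi(p,p')+o(1)$. So $\lambda_{p'}$ is the translate of $\lambda_p$ by $\xi(p,p')$, where translations fix $\pm\infty$. Also, $\lambda_{\tau p}$ is the reflection of $\lambda_p$ in the origin. In particular the set $S=\{p:\lambda_p(\RR)=0\}$ is saturated.

By dominated convergence,
$$\lim_{j\to\infty}\frac1{N_j}\sum_{n\le N_j}\int_S e^{-|f_n|}\,d\mu=0 .$$
Hence $|f_n|\to\infty$ in measure on $S$ along a suitable sequence of indices. By Lemma \ref{lem:room}, and since $P$ is phaseless, $S$ is null.

For $p\notin S$, restrict $\lambda_p$ to $\RR$ and normalize it. The medians of the resulting measure form a compact interval. Let $\beta(p)$ be the midpoint of that interval. This Borel construction commutes with translations and with reflection, so $d\beta=\xi$ and $\beta$ is odd.
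\end{proof}

\section{The height cocycle of a product}\label{sec:height}

In this section we prove the analogue of Theorem \ref{thm:main} for involutive graphs. We write $\sim$ and $\tau$ for the structure of both factors.

\begin{thm}\label{thm:involutive}
Let $(P,\mu)$ and $(Q,\nu)$ be involutive graphs, and let $\Theta:P\times Q\to\TT$ be Borel. Suppose that for almost every $(p,q)$, and for all $p'\sim p$ and $q'\sim q$,
\begin{gather}
\|\Theta(p',q)-\Theta(p,q)\|\le a,\qquad \|\Theta(p,q')-\Theta(p,q)\|\le a,\label{eq:lip}\\
\Theta(\tau p,\tau q)=\Theta(p,q)+\half .\label{eq:anti}
\end{gather}
Then one of $P$ and $Q$ has a conull saturated subset that carries a phase.
\end{thm}

Lifting a coloring to a height cocycle is classical; see \cite{Sc} for proper $3$-colorings of $\ZZ^d$. We will average the height cocycle over a two-point orbit in one factor. Averaging over a finite orbit in one factor of a product also appears in \cite[Section 4]{Me}, in the setting of subshifts.

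Assume that the conclusion of the theorem fails. By Lemma \ref{lem:exhaustion}, we may restrict to saturated subsets and assume that \emph{both $P$ and $Q$ are phaseless}. We keep this assumption for the rest of the section.

By Fubini's theorem, \eqref{eq:lip} and \eqref{eq:anti} hold on a conull Borel set $W\subset P\times Q$ all of whose horizontal and vertical sections are saturated. After discarding a null subset of $Q$, the section $\{p:(p,q)\in W\}$ is conull for every $q$. The identities below are understood on $W$.

Write $\Theta_q=\Theta(\cdot,q)$. For $p\sim p'$ and $q\sim q'$, let $\omega_q(p,p')$ and $\eta_{q,q'}(p)$ be the real numbers in $[-a,a]$ determined by
$$\omega_q(p,p')\equiv\Theta_q(p')-\Theta_q(p),\qquad \eta_{q,q'}(p)\equiv\Theta_{q'}(p)-\Theta_q(p)\pmod 1 .$$
These are the increments of the height cocycle in the two directions. They satisfy
\begin{equation}\label{eq:square}
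\omega_{q'}-\omega_q=d\eta_{q,q'},
\end{equation}
because the two sides are congruent modulo $1$ and differ by at most $4a<1$. This is where the hypothesis $r<4$ is needed.

By \eqref{eq:anti},
\begin{equation}\label{eq:swap}
\Theta_{\tau q}=\Theta_q\circ\tau+\half,\qquad \omega_{\tau q}(p,p')=\omega_q(\tau p,\tau p').
\end{equation}
Put $\xi_q=\omega_{\tau q}-\omega_q$. Then $\xi_{\tau q}=-\xi_q$ and $\xi_q(\tau p,\tau p')=-\xi_q(p,p')$.

\begin{lem}\label{lem:approx}
For almost every $q$ there are points $q_n$ in the component of $q$ such that $\Theta_{q_n}\to\Theta_{\tau q}$ in measure.
\end{lem}

\begin{proof}
The map $q\mapsto\Theta_q$ is Borel from $Q$ to the Polish space $L^0(\mu;\TT)$. Let $(U_i)$ be a countable base for that space. Put $g_i(q)=1$ if $\Theta_{q'}\in U_i$ for some $q'$ in the component of $q$, and $g_i(q)=0$ otherwise.

By Lemma \ref{lem:symmetry} applied to $Q$, for almost every $q$ we have $g_i(q)=g_i(\tau q)$ for all $i$. For such a $q$, every $U_i$ that contains $\Theta_{\tau q}$ has $g_i(q)=1$.
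\end{proof}

\begin{lem}\label{lem:primitive}
For almost every $q$ there is an odd Borel function $\beta_q:P\to\RR$ with $d\beta_q=\xi_q$ almost everywhere. It is unique up to null sets, and it satisfies
\begin{equation}\label{eq:lift}
\Theta_q(\tau p)-\Theta_q(p)\equiv\beta_q(p)\pmod 1
\end{equation}
for almost every $p$.
\end{lem}

\begin{proof}
The difference of two such functions is odd and constant on components. By Lemma \ref{lem:symmetry} it vanishes almost everywhere. This proves uniqueness.

If $a=0$ then $\xi_q=0$, and we take $\beta_q=0$. Suppose $a>0$, and fix $q$ and $q_n$ as in Lemma \ref{lem:approx}. After passing to a subsequence, $\Theta_{q_n}\to\Theta_{\tau q}$ pointwise on a conull saturated set. On that set $\omega_{q_n}\to\omega_{\tau q}$.

Sum the functions $\eta$ along a path from $q$ to $q_n$. By \eqref{eq:square}, this gives a Borel function $h_n:P\to\RR$ with $dh_n=\omega_{q_n}-\omega_q$. Thus $|dh_n|\le2a$ and $dh_n\to\xi_q$. The functions $f_n=\half(h_n-h_n\circ\tau)$ are odd and $1$-Lipschitz, and
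$$df_n(p,p')\longrightarrow\half\big(\xi_q(p,p')-\xi_q(\tau p,\tau p')\big)=\xi_q(p,p').$$
Proposition \ref{prop:closed} now provides $\beta_q$.

It remains to prove \eqref{eq:lift}. Consider the $\TT$-valued functions
$$\kappa=\Theta_q\circ\tau-\Theta_q-\beta_q,\qquad \Psi_q=\Theta_q+\half\beta_q .$$
The function $\kappa$ is odd. By \eqref{eq:swap} and the equation $d\beta_q=\xi_q$, it is constant on components. Lemma \ref{lem:symmetry} gives $\kappa=-\kappa$, so $\kappa\in\{0,\half\}$ almost everywhere.

We have $\Psi_q\circ\tau-\Psi_q=\kappa$. For $p\sim p'$ we also have
$$\Psi_q(p')-\Psi_q(p)\equiv\half\big(\omega_q(p,p')+\omega_{\tau q}(p,p')\big)\pmod 1,$$
and the right-hand side lies in $[-a,a]$. So $\Psi_q$ is a phase on the saturated set $\{\kappa=\half\}$. That set is therefore null, which is \eqref{eq:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:involutive}]
We first choose $\beta_q(p)$ to be jointly Borel. There is a Borel map $e:L^0(\mu;\RR)\times P\to\RR$ such that $e(f,\cdot)$ represents $f$ for every $f$. One takes the pointwise limit of a rapidly convergent sequence of approximations to $f$, chosen in a Borel way from a fixed countable dense family of Borel functions.

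Expressed through $e$, the condition that $f$ is odd and $df=\xi_q$ almost everywhere is a Borel condition on $(q,f)$. For each $q$ it has at most one solution $f$. By the Lusin--Novikov theorem, the solution is a Borel function of $q$ on a conull Borel set. Composing with $e$ gives the required version.

Now let $q\sim q'$ and write $\eta=\eta_{q,q'}$. The function $\beta_q+\eta\circ\tau-\eta$ is odd. By \eqref{eq:square} and \eqref{eq:swap}, its increment is
$$\xi_q+(\omega_{\tau q'}-\omega_{\tau q})-(\omega_{q'}-\omega_q)=\xi_{q'}.$$
Likewise $-\beta_q$ is odd and has increment $\xi_{\tau q}$. By uniqueness, for almost every $q$ and all $q'\sim q$,
$$\beta_{q'}=\beta_q+\eta\circ\tau-\eta,\qquad\beta_{\tau q}=-\beta_q$$
almost everywhere on $P$.

Put $\Psi(p,q)=\Theta(p,q)+\half\beta_q(p)$. For almost every $(p,q)$ and all $q'\sim q$ we obtain
$$\Psi(p,q')-\Psi(p,q)\equiv\half\big(\eta_{q,q'}(p)+\eta_{q,q'}(\tau p)\big)\pmod 1,$$
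and the right-hand side lies in $[-a,a]$. Using \eqref{eq:swap} and \eqref{eq:lift}, we also obtain
$$\Psi(p,\tau q)=\Theta_q(\tau p)+\half-\half\beta_q(p)=\Theta_q(p)+\half+\half\beta_q(p)=\Psi(p,q)+\half .$$
By Fubini's theorem there is a single $p$ for which both statements hold for almost every $q$. Then $\Psi(p,\cdot)$ is a phase on a conull saturated subset of $Q$. This contradicts the assumption that $Q$ is phaseless.
\end{proof}

\section{From Borel graphs to involutive graphs}\label{sec:reduction}

Fix a Borel graph $G=(X,E)$ and a Borel probability measure $\mu$ on $X$. Call $D\subset X\times X$ \emph{negligible} if $D\subset(N\times X)\cup(X\times N)$ for some null set $N$. A \emph{coupling} is a probability measure on $X\times X$ both of whose marginals are $\mu$. We use the following consequence of Kellerer's duality theorem.

\begin{thm}[Kellerer \cite{Kel}; see also \cite{BGMS}]\label{thm:kellerer}
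A Borel set $D\subset X\times X$ is negligible if and only if $\pi(D)=0$ for every coupling $\pi$.
\end{thm}

If $E$ is negligible then $\chi_\mu(G)=1$. From now on we assume that it is not.

\begin{lem}\label{lem:edge_measure}
There is a symmetric probability measure $m$ on $E$, with marginal $\mu_0\ll\mu$, such that $E\cap(A\times B)$ is negligible whenever $A,B\subset X$ are Borel and $m(A\times B)=0$.
\end{lem}

\begin{proof}
For a coupling $\pi$ put $w_\pi(A,B)=\pi(E\cap(A\times B))$. Then
\begin{equation}\label{eq:equi}
|w_\pi(A,B)-w_\pi(A',B')|\le\mu(A\triangle A')+\mu(B\triangle B').
\end{equation}
Let $\mathcal A$ be a countable algebra generating the Borel sets. The restrictions of the functions $w_\pi$ form a subset of the compact metrizable space $[0,1]^{\mathcal A\times\mathcal A}$. Choose couplings $\pi_1,\pi_2,\ldots$ that give a dense sequence in this subset.

By \eqref{eq:equi}, if $w_{\pi_i}(A,B)=0$ for all $i$, then $w_\pi(A,B)=0$ for every coupling $\pi$. In that case $E\cap(A\times B)$ is negligible by Theorem \ref{thm:kellerer}. In particular the measure $\sum_i2^{-i}\pi_i|_E$ is nonzero. Symmetrize and normalize it to obtain $m$.
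\end{proof}

Let $F$ be the free product of countably many groups of order two, with generators $s_1,s_2,\ldots$. View $F$ as a tree with edges $\{g,gs_j\}$. Let $\PP$ be the law on $\Omega=X^F$ of the Markov chain indexed by this tree in which the values at the two ends of each edge have joint law $m$. Since $m$ is symmetric, $\PP$ is preserved by the involutions
$$(T_jz)(g)=z(s_jg),\qquad z\in\Omega .$$

Define an involutive graph as follows. The space is $P_G=\Omega\times\{1,2,\ldots\}$, with the measure $\PP\times\sum_j2^{-j}\delta_j$ and the involution $\tau(z,j)=(T_jz,j)$. Put $p\sim p'$ if $p$ and $p'$ have the same first coordinate, or if $\tau p$ and $\tau p'$ have the same first coordinate. The neighbors of a null set form a null set, as required.

Write $o(z,j)=z(1)$. The pair $(o(p),o(\tau p))$ has law $m$. We think of $p$ as an oriented edge of $G$, and of $\tau$ as its reversal.

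\begin{lem}\label{lem:descent}
If a conull saturated subset of $P_G$ carries a phase, then $G$ has a $\mu$-measurable circular $r$-coloring.
\end{lem}

\begin{proof}
Let $\Psi$ be the phase. For almost every $z$, the points $\Psi(z,j)$, $j\ge1$, are pairwise within distance $a$. As $a<\frac14$, the shortest closed arc containing them has length at most $a$. Let $\vartheta(z)$ be its midpoint. Since $\Psi(T_jz,j)=\Psi(z,j)+\half$, we have almost surely
\begin{equation}\label{eq:tree_coloring}
\|\vartheta(z)-\vartheta(T_jz)-\half\|\le a\qquad\text{for all } j.
\end{equation}

For a bounded Borel function $u$ on $\Omega$, let $\bar u(x)$ be its conditional expectation given $z(1)=x$. We claim that for all such $u$ and $v$,
\begin{equation}\label{eq:independence}
\lim_{j\to\infty}\int u\cdot(v\circ T_j)\,d\PP=\int\bar u(x)\bar v(x')\,dm(x,x').
\end{equation}
Suppose first that $u$ and $v$ depend only on coordinates in $\langle s_1,\ldots,s_k\rangle$, and let $j>k$. Then $u$ and $v\circ T_j$ depend on opposite sides of the edge $\{1,s_j\}$, and the two integrals are equal by the Markov property. The general case follows by approximation in $L^2$, because each $T_j$ preserves $\PP$.

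Let $x\mapsto\rho_x$ be a Borel version, defined on all of $X$, of the conditional law of $\vartheta$ given $z(1)=x$. For an open arc $I$ with rational endpoints put $A_I=\{x:\rho_x(I)>0\}$. Call two such arcs $I,J$ \emph{incompatible} if $\|s-s'-\half\|>a$ for all $s\in I$ and $s'\in J$.

For incompatible arcs, apply \eqref{eq:independence} to the indicators of $\{\vartheta\in I\}$ and $\{\vartheta\in J\}$. By \eqref{eq:tree_coloring} this gives $m(A_I\times A_J)=0$. By Lemma \ref{lem:edge_measure}, there is a $\mu$-conull Borel set $X_0$ such that no edge of $G|_{X_0}$ lies in any of these countably many rectangles.

Let $\theta(x)$ be the point of the support of $\rho_x$ with the least representative in $[0,1)$. This function is Borel. If an edge $xx'$ of $G|_{X_0}$ violated \eqref{eq:circular}, there would be incompatible arcs $I\ni\theta(x)$ and $J\ni\theta(x')$. Then $(x,x')\in A_I\times A_J$, which is impossible.
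\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A coloring of either factor lifts to the product. Conversely, let $\theta$ be a Borel circular $r$-coloring of $G\times H$ on a conull Borel set $Z$. We may assume that neither edge set is negligible, so that $P=P_G$ and $Q=P_H$ are defined.

The law of $(o(p),o(q))$ is absolutely continuous with respect to $\mu\times\nu$. We can therefore work on a conull subset of $P\times Q$, with saturated sections, on which the following holds: the vertices $(o(p),o(q))$ and $(o(\tau p),o(\tau q))$ belong to $Z$ and are adjacent in $G\times H$.

Put $u(p,q)=\theta(o(p),o(q))$. By \eqref{eq:circular}, the points
$$u(p,q)\qquad\text{and}\qquad u(\tau p,\tau q)+\half$$
are within distance $a$. Let $\Theta(p,q)$ be the midpoint of the short arc between them. Replacing $(p,q)$ by $(\tau p,\tau q)$ exchanges the two points and adds $\half$ to each, so \eqref{eq:anti} holds.

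Replacing $p$ by a neighbor, or $q$ by a neighbor, leaves at least one of the two points unchanged. Both the old and the new value of $\Theta$ are within $a/2$ of that point, so \eqref{eq:lip} holds. The result follows from Theorem \ref{thm:involutive} and Lemma \ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chromatic}]
Suppose that $k=\chi_{\mu\times\nu}(G\times H)$ is smaller than the minimum, so that $k\le3$. Theorem \ref{thm:main} with $r=k$ excludes $k=2$ and $k=3$.

If $k=1$, then neither edge set is negligible. The product of the two measures given by Lemma \ref{lem:edge_measure} is then a probability measure on the edges of $G\times H$, with marginal absolutely continuous with respect to $\mu\times\nu$. So every conull set spans an edge, a contradiction.
\end{proof}

The averaging in Proposition \ref{prop:closed} has no evident counterpart for Baire category, and we have not settled the following.

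\begin{question}
Let $G$ and $H$ be Borel graphs on Polish spaces. If $G\times H$ has a Borel $3$-coloring on a comeager set, must the same be true of $G$ or of $H$?
\end{question}

\section{Borel graphs below $\LL$}\label{sec:L0}

We recall the graph $\LL$ of \cite{CMSV}. It is built from finite paths $\Lambda_0,\Lambda_1,\ldots$, where $\Lambda_0$ is a single edge. The path $\Lambda_{k+1}$ consists of two disjoint copies $\Lambda_k\times\{0\}$ and $\Lambda_k\times\{1\}$, together with a new \emph{connecting path} of length $l_k$ that joins the two copies of one endpoint of $\Lambda_k$. All we need about the lengths is that they are odd and tend to infinity.

A vertex of $\LL$ is a sequence $(v_k)_{k\ge k_0}$ with $v_k\in\Lambda_k$ and $v_{k+1}\in\{v_k\}\times\{0,1\}$. Sequences that eventually agree are identified, and the least possible $k_0$ is the \emph{level} of the vertex. Two vertices are adjacent if their $k$-th terms are adjacent in $\Lambda_k$ for all large $k$.

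\begin{thm}[{\cite[Theorem 1.1]{CMSV}}]\label{thm:CMSV}
A Borel graph $G$ has $\chi_B(G)\ge3$ if and only if there is a Borel homomorphism from $\LL$ to $G$.
\end{thm}

The same paper characterizes the Borel graphs of degree at most two that map to $\LL$, and its Problem 6.1 asks for a characterization in general. The answer is as follows.

\begin{thm}\label{thm:L0}
For a Borel graph $G=(X,E)$ the following are equivalent.
\begin{enumerate}
\item $G$ has a Borel homomorphism to every Borel graph of Borel chromatic number at least three.
\item $G$ has a Borel homomorphism to $\LL$.
\item There are Borel sets $B_0\subset B_1\subset\cdots$ with union $X$ such that, for every $n$, all neighbors of $B_n$ lie in $B_{n+1}$ and $\chi_B(G|_{B_n})\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem \ref{thm:CMSV}.

$(2)\Rightarrow(3)$. Condition (3) pulls back under Borel homomorphisms, so it suffices to verify it for $\LL$. Let $B_n$ be the set of vertices within distance $n$ of a vertex of level at most $n$. These Borel sets increase and cover $\LL$, and the neighbors of $B_n$ lie in $B_{n+1}$.

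Choose $k\ge n$ such that $l_j>2n+2$ for all $j\ge k$. Each component of $\LL$ is an infinite path made of copies of $\Lambda_k$, joined by connecting paths of lengths $l_j$ with $j\ge k$. The interior vertices of these connecting paths have level greater than $n$. So each of these paths contains a vertex outside $B_n$. It follows that the components of $\LL|_{B_n}$ are finite paths, and $\chi_B(\LL|_{B_n})\le2$.

$(3)\Rightarrow(2)$. Put $h(x)=\min\{n:x\in B_n\}$. The values of $h$ at adjacent vertices differ by at most one. Identify $\Lambda_k$ with the path $\{0,1,\ldots,D_k\}$, and put $N_k=k+D_{k+1}$. Fix proper Borel colorings $c_k:B_{N_k}\to\{0,1\}$.

We construct Borel homomorphisms $\phi_k:G|_{B_{N_k}}\to\Lambda_k$ such that $\phi_k\equiv c_k\pmod2$ and
\begin{equation}\label{eq:thread}
\phi_{k+1}(x)\in\{\phi_k(x)\}\times\{0,1\}\qquad\text{whenever } h(x)\le k .
\end{equation}
Start with $\phi_0=c_0$, and suppose that $\phi_k$ is given.

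Since $l_k$ is odd, the two copies of any vertex of $\Lambda_k$ have opposite parities in $\Lambda_{k+1}$. For $x\in B_{N_k}$, let $\psi(x)$ be the copy of $\phi_k(x)$ whose parity is $c_{k+1}(x)$. Adjacent vertices of $B_{N_k}$ select the same copy of $\Lambda_k$. Hence $\psi$ is a homomorphism from $G|_{B_{N_k}}$ to $\Lambda_{k+1}$.

For $x\in B_{N_{k+1}}$, let $u(x)$ be the least integer that is at least $\max\{0,N_k-h(x)\}$ and is congruent to $c_{k+1}(x)$ modulo $2$. At adjacent vertices, the values of $u$ have opposite parities and differ by at most two. So they differ by exactly one. Define
$$\phi_{k+1}(x)=\begin{cases}\min\{\psi(x),u(x)\}& x\in B_{N_k},\\ u(x)& x\in B_{N_{k+1}}\setminus B_{N_k}.\end{cases}$$
This function takes values in $\{0,\ldots,D_{k+1}\}$ and is congruent to $c_{k+1}$ modulo $2$.

On an edge inside $B_{N_k}$, the function $\phi_{k+1}$ changes by an odd amount of absolute value at most one. If an edge of $G|_{B_{N_{k+1}}}$ is not inside $B_{N_k}$, then both its ends have $h\ge N_k$, and $\phi_{k+1}=u=c_{k+1}$ at both ends. Thus $\phi_{k+1}$ is a homomorphism. If $h(x)\le k$, then $u(x)\ge D_{k+1}\ge\psi(x)$, which gives \eqref{eq:thread}.

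By \eqref{eq:thread}, the map $x\mapsto(\phi_k(x))_{k\ge h(x)}$ is a Borel map from $X$ to the vertices of $\LL$. It is a homomorphism because each $\phi_k$ is.
\end{proof}

\end{document}
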